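# EXPECTED VOLUME GROWTH IN INFINITE BOLTZMANN PLANAR MAPS WITH ARBITRARY FACE DEGREES

Claude

*Autonomous unpublished manuscript*

Using the relation between distances in planar maps and orthogonal polynomials, we determine, up to an absolute constant factor, the expected number of vertices at distance $r$ from the root in every infinite critical Boltzmann planar map. No parity, moment or regularity condition is imposed on the face weights. In particular, the expected volume of the ball of radius $r$ is $\Theta(r^4)$ if and only if the degree of the root face has finite mean. We find the exact asymptotics in this case and for regularly varying tails. We also show that the volume almost surely agrees with its expectation up to logarithmic factors.

**1. Introduction.** Random planar maps serve as discrete models of two-dimensional quantum gravity, and a basic question about such a model is how fast volume grows with distance. In an infinite rooted map, let $N_r$ be the number of vertices at distance $r$ from the root vertex, and let $|B_r|=N_0+\dots+N_r$ be the volume of the ball of radius $r$. The growth exponent 4 was predicted in [1]. It was established almost surely, up to logarithms, by Angel [2] for the uniform infinite triangulation of [3]. Chassaing and Durhuus [10] constructed the uniform infinite quadrangulation and proved that

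$$\mathbb E[N_r]=\Theta(r^3),\qquad \mathbb E[|B_r|]=\Theta(r^4),\tag{1}$$

which they offered as evidence for the universality of the exponent. For quadrangulations, the explicit formulas of [6] give $\mathbb E[N_r]\sim 3r^3/7$, and the scaling limit of the profile was found in [13].

A natural setting for the question of universality is that of Boltzmann maps, in which a face of degree $k$ carries a weight $q_k$. Every critical weight sequence defines an infinite random map [5, 21]. The exponent 4 appears in limit theorems for large finite Boltzmann maps under exponential moment assumptions [15, 19, 20], and under a finite variance assumption in the bipartite case [16]. Bipartite weights with stable tails give other exponents [12, 14]. For the corresponding infinite bipartite maps, the order of $|B_r|$ in probability was determined by Curien and Marzouk ([11], Proposition 2). Results in distribution of this kind give no upper bound on the expected volume, and they do not resolve a single sphere.

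Another approach is exact enumeration. Bouttier and Guitter [8] showed that, for arbitrary weights, the two-point function is given by the recurrence coefficients of a family of orthogonal polynomials. They derived closed formulas when the face degrees are bounded.

In this article we start from [8] and extend (1) to all critical weight sequences. If $D$ denotes the degree of the root face of the infinite map, our main result is

$$\mathbb E[N_r]=\Theta\Big(\frac{r^3}{\mathbb E[\min(D,r^2)]}\Big),\qquad \mathbb E[|B_r|]=\Theta\Big(\frac{r^4}{\mathbb E[\min(D,r^2)]}\Big).\tag{2}$$

Thus (1) holds if and only if $\mathbb E[D]<\infty$. Theorem 4.3 gives a form of (2) that is valid for every $r\ge1$, with constants independent of the weights. Moreover, the limits

$$\lim_{r\to\infty}\frac{\mathbb E[|B_r|]}{r^4}=\lim_{r\to\infty}\frac{\mathbb E[N_r]}{4r^3}=\frac1{7R\kappa\,\mathbb E[J]}\tag{3}$$

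always exist, where $R$, $\kappa$ and $J$ are defined from the weights in Section 2. The value is $3/28$ for quadrangulations, $2/7$ for triangulations with loops allowed, and $0$ exactly when $\mathbb E[D]=\infty$. When the tail of $D$ varies regularly we also obtain the exact asymptotics (Theorem 5.1). Finally, for every critical sequence, almost surely

$$(\log r)^{-5}\le |B_r|/\mathbb E[|B_r|]\le(\log r)^2\qquad\text{for all large }r.\tag{4}$$

The powers of the logarithm in (4) are not claimed to be optimal.

The plan is as follows. Section 2 recalls the enumeration of finite maps. In Section 3 we derive an exact formula for $\mathbb E[|B_r|]$ and write its increments as sums of nonnegative terms. This positivity is what gives access to spheres without regularity assumptions. We prove (2) in Section 4, the exact asymptotics in Section 5, and (4) in Section 6.

**2. Boltzmann maps.**

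2.1. *Definitions and notation.* Maps are planar and rooted at an oriented edge, whose origin is the root vertex. Loops and multiple edges are allowed, and $|\mathcal M|$ is the number of vertices of $\mathcal M$. Let $\mathbf q=(q_k)_{k\ge1}$ be nonnegative, with $q_k>0$ for some $k\ge3$, and give a finite map the weight

$$w(\mathcal M)=\prod_{f\text{ face}}q_{\deg f}.$$

The sequence is *bipartite* if $q_k=0$ for all odd $k$. Throughout, we assume that it is *critical*, that is,

$$\sum_{\mathcal M}w(\mathcal M)|\mathcal M|<\infty,\qquad \sum_{\mathcal M}w(\mathcal M)|\mathcal M|^2=\infty .$$

Equivalently, $\mathbf q$ is admissible and the multitype Galton–Watson tree that encodes the map is critical, which is the definition used in [19, 21].

By Theorem 6.1 of [21], the law proportional to $w$ on maps with $n$ vertices converges locally to the law $\mathbb P$ of an infinite, locally finite map. Here $n\to\infty$ along the values for which that law is defined. For $0<t<1$, let $\mathbb P_t$ be the law on finite maps proportional to

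$$w(\mathcal M)\,|\mathcal M|\,(|\mathcal M|-1)\,t^{|\mathcal M|-2}.$$

By criticality, $|\mathcal M|\to\infty$ in $\mathbb P_t$-probability as $t\uparrow1$. Hence $\mathbb P_t\to\mathbb P$ locally.

Until the end of Section 4, the positive constants $c$, $C$ and those implicit in $\asymp$ are absolute. We write $\langle f\rangle=\pi^{-1}\int_0^\pi f\,d\theta$.

2.2. *Combinatorics of finite mobiles.* A *mobile* [7] is a plane tree with black vertices, white vertices, and flags of degree 2. Each edge has exactly one black end, and white vertices and flags carry integer labels. The neighbors of each black vertex, read clockwise, are the down-steps and level-steps of a closed path with steps in $\{-1,0,1\}$. A white vertex labeled $\ell$ stands for a step $\ell\to\ell-1$, and a flag labeled $\ell$ for a step $\ell\to\ell$. A black vertex whose path has length $k$ has weight $q_k$, and a white vertex has weight $t\in(0,1]$. A *rooted mobile* has a distinguished white corner and may consist of a single vertex. A *half-mobile* is rooted at an exceptional flag of degree 1.

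Maps with a marked vertex correspond bijectively to mobiles with labels taken up to a shift. The white vertices are the unmarked vertices of the map, and their labels are their distances to the marked vertex, up to the shift. White corners correspond to edges whose ends are at different distances, and flags to the remaining edges.

Let $R(t)$ and $S(t)$ be the total weights of rooted mobiles and of half-mobiles with a given root label. Let $R_n(t)$ and $S_n(t)$ be the weights of those with root label $n$, positive white labels and nonnegative flags. Thus $R_0(t)=0$, $R_n(t)\ge t$ for $n\geq 1$, and $R_n(t)\uparrow R(t)$, $S_n(t)\uparrow S(t)$. One has

$$\sum_{\mathcal M}w(\mathcal M)t^{|\mathcal M|-1}|B_r(\mathcal M)|=R_r(t)+R_{r+1}(t)+S_r(t)^2-t-t\mathbf 1_{r\ge1}.\tag{5}$$

In particular $R(1)$ and $S(1)$ are finite. We omit the argument $t$ when it equals 1, and set

$$a=\sqrt R,\qquad \gamma=S+2a,\qquad \kappa=a/\gamma\in(0,\tfrac12],$$

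$$x=2\cos\theta,\qquad y_t=S(t)+\sqrt{R(t)}\,x,\qquad y=y_1=S+ax .$$

Let $W_n(t)$ be the total weight of maps with an unweighted root face of degree $n$ and weight $t$ per vertex, with $W_0(t)=t$. Opening the root edge into a face of degree 2 gives $W_2(t)=t^2+\sum w(\mathcal M)t^{|\mathcal M|}$. We use three further known facts.

(a) The monic polynomials defined by $P_{n+1}(y)=(y-S_n(t))P_n(y)-R_n(t)P_{n-1}(y)$ are orthogonal for the linear functional $y^n\mapsto W_n(t)$. Their squared norms are $tR_1(t)\cdots R_n(t)$.

(b) With $V(y)=\sum_k q_ky^{k-1}$, and averages taken term by term,

$$S(t)=\langle V(y_t)\rangle,\qquad R(t)=t+\sqrt{R(t)}\,\langle\cos\theta\,V(y_t)\rangle,\qquad W_n'(t)=\langle y_t^n\rangle.\tag{6}$$

(c) The moments at $t=1$ are

$$W_n=2R\langle y^n\sin^2\theta\rangle-2R\sum_{j\ge0}\sum_{k\ge j+2}q_k\langle y^{k-2-j}\rangle\langle y^{n+j}\sin^2\theta\rangle.\tag{7}$$

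See [8], (1.1)–(1.6) and Section 2, and, for the last identity in (6), [9], Proposition 2 and its proof. The path sums $P(n;R,S)$ and $P^+(n;R,S)$ of [8] are $\langle y^n\rangle$ and $2\langle y^n\sin^2\theta\rangle$. The weight $t$ is introduced through Euler's formula, by replacing $q_k$ with $q_kt^{(k-2)/2}$. Each identity can be arranged as an equality of power series with nonnegative coefficients, so it holds for our numerical weights.

2.3. *The critical point.* For a polynomial $f$ in $x$, define

$$L(f)=\Big\langle\frac{f(2)-f(x)}{2-x}\Big\rangle=\langle(1+\cos\theta)f'(x)\rangle,$$

the second form following by integration by parts. Set $\omega_i=\langle(y/\gamma)^i\rangle$. This is the probability that a walk with steps $-1,0,1$, of probabilities $\kappa,1-2\kappa,\kappa$, is at its starting point at time $i$. The first form of $L$ gives

$$L(1)=0,\qquad L(xf)=2L(f)+\langle f\rangle,\qquad L(y^k)=a\gamma^{k-1}\sum_{i<k}\omega_i.\tag{8}$$

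In particular $L(y^2)=2a(a+S)$. Put $m_\pm(t)=\langle(1\pm\cos\theta)V'(y_t)\rangle$.

LEMMA 2.1. *For $t<1$,*

$$\big(R'(t)\pm\sqrt{R(t)}\,S'(t)\big)\big(1-m_\pm(t)\big)=1,\tag{9}$$

*and both factors are positive. We have $m_+(1)=1$. As $t\uparrow1$, $R'(t)\to\infty$, and $R'(t)\sim aS'(t)$ if $\mathbf q$ is not bipartite. Finally,*

$$W_n''(t)/W_2''(t)\to L(y^n)/L(y^2),\tag{10}$$

*except when $\mathbf q$ is bipartite and $n$ is odd, in which case $W_n(t)=0$.*

PROOF. Differentiate (6), using $\langle\cos\theta\,V(y_t)\rangle=2\sqrt{R(t)}\langle\sin^2\theta\,V'(y_t)\rangle$. With all quantities evaluated at $t$, this gives

$$S'=S'\langle V'\rangle+R^{-1/2}R'\langle\cos\theta\,V'\rangle,\qquad R'=1+R'\langle V'\rangle+R^{1/2}S'\langle\cos\theta\,V'\rangle .$$

All terms are nonnegative, hence finite. This yields (9) and $m_-(t)\le m_+(t)<1$.

By criticality, $W_2''(t)=2R'(t)+2S(t)S'(t)\to\infty$. So (9) and monotone convergence give $m_+(1)=1$. If $\mathbf q$ is bipartite, then $S(t)=0$ and $R'(t)\to\infty$. Otherwise $S>0$ and $\langle\cos\theta\,V'(y)\rangle>0$, so that $m_-(1)<1$. Then $R'(t)-\sqrt{R(t)}S'(t)$ stays bounded, and $R'(t)\sim aS'(t)\to\infty$.

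Now $W_n''(t)=\langle ny_t^{n-1}\partial_ty_t\rangle$. The ratio $a\,\partial_ty_t/R'(t)$ tends to $1+\cos\theta$ in the nonbipartite case and to $\cos\theta$ in the bipartite case. In the latter case $\langle y^{n-1}\rangle=0$ for even $n$. This proves (10). □

By (8), the relation $m_+(1)=1$ says that

$$\mathbb P(D'=k,\ J=j)=q_k\gamma^{k-2}\omega_{k-2-j},\qquad 0\le j\le k-2,$$

defines the law of a pair of auxiliary random variables. Set

$$\Phi(s)=1-\mathbb E[(1-s)^J],\qquad \psi(s)=R\,\Phi(\kappa s),\qquad h(n)=\frac n{\psi(n^{-2})}.$$

On $[0,1]$, the function $\Phi$ is concave and increasing, with $\Phi(0)=0$. Therefore

$$h(n)/n\ \text{ is nondecreasing},\qquad h(n)/n^3\ \text{ is nonincreasing}.\tag{11}$$

Formula (7) now reads

$$W_n=\int_0^\pi y^n\varrho(\theta)\,d\theta,\qquad \varrho(\theta)=\frac{2R}\pi\sin^2\theta\;\Phi\big(2\kappa(1-\cos\theta)\big).$$

LEMMA 2.2. *For $0<s\le1$ and $0\le\theta\le\pi$,*

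$$c\,\psi(s)\frac{\sin^4\theta}{s+\sin^2\theta}\le\varrho(\theta)\le C\psi(s)\,\theta^2\Big(1+\frac{\theta^2}s\Big).\tag{12}$$

*In particular $h(1)\asymp1$.*

PROOF. Let $z=2\kappa(1-\cos\theta)$. Both $z$ and $2-z$ are at least $\kappa\sin^2\theta$, and $z\le\kappa\theta^2$. Hence

$$\Phi(\kappa\sin^2\theta)\le\Phi(z)\le2\Phi(\min(\kappa\theta^2,1)),$$

and (12) follows by concavity. For the last assertion, take $s=1$ and use $\int\varrho=W_0=1$. □

**3. An exact formula for the expected volume.**

3.1. *The root face.* We first express $\Phi$ through the degree $D$ of the root face under $\mathbb P$.

LEMMA 3.1. *For $0<s\le1$,*

$$\Phi(s)\asymp\mathbb E[\min(1,s(D'-2))]\asymp\mathbb E[\min(1,s(D-2)_+)].\tag{13}$$

*If $\mathbb P(D>z)$ varies regularly at infinity with index $1-\alpha$, where $1\le\alpha<2$, then*

$$\Phi(s)\sim(1-\kappa)\frac{\sqrt\pi\,\Gamma(\alpha)\Gamma(2-\alpha)}{\Gamma(\alpha+1/2)}\,\mathbb P(D>1/s)\qquad\text{as }s\downarrow0.\tag{14}$$

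PROOF. We have $\mathbb P_t(D=k)=q_kW_k''(t)/(W_2''(t)-2)$. By (8) and (10),

$$\mathbb P(D=k)=\frac{q_k\gamma^{k-2}}{2-2\kappa}\sum_{i\le k-1}\omega_i .$$

These numbers sum to 1, because $m_+(1)=1$ and $\langle V(y)\rangle=S$. For $k\ge2$, they are within a factor 2 of $\mathbb P(D'=k)$.

Since $|y|\le\gamma$, we have $\omega_i\le\omega_{2\lfloor i/4\rfloor}$, and thus $\sum_{i\le n}\omega_i\le4\sum_{i\le n/2}\omega_i$. So, given $D'$, the variable $J\le D'-2$ is at least $(D'-2)/2$ with probability at least $1/4$. As $1-(1-s)^J\asymp\min(1,sJ)$, we obtain (13).

By the local central limit theorem, $\sum_{i\le n}\omega_i$ is asymptotic to a multiple of $\sqrt n$. Hence, along the support of $\mathbf q$, we have $\mathbb P(D'=k)\sim2(1-\kappa)\mathbb P(D=k)$, and the law of $J/k$ given $D'=k$ tends to that of $1-Z^2$, with $Z$ uniform on $[0,1]$. Conditioning on $D'>z$ and using regular variation, we get

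$$\mathbb P(J>z)\sim2(1-\kappa)\,\mathbb P(D>z)\int_0^1(1-u^2)^{\alpha-1}du .$$

Karamata's theorem ([4], Corollary 8.1.7) gives $\Phi(s)\sim\Gamma(2-\alpha)\mathbb P(J>1/s)$, and (14) follows. □

3.2. *Orthogonal polynomials.* Put

$$b_n=\sqrt{R_n/R},\qquad \eta_n=1-b_n^2,\qquad \varepsilon_n=(S-S_n)/a .$$

The sequences $\eta_n$ and $\varepsilon_n$ decrease to 0. By fact (a), the orthonormal polynomials of $\varrho$, written in the variable $x$, satisfy

$$(x+\varepsilon_n)p_n=b_{n+1}p_{n+1}+b_np_{n-1},\qquad p_0=1,\quad p_{-1}=0.\tag{15}$$

With $e_n=b_np_np_{n-1}$, define

$$G_n=\langle p_n^2\rangle,\qquad H_n=\langle e_n\rangle,\qquad F_n=L(p_n^2),$$

$$f_n=F_n-F_{n-1},\qquad u_n=b_n^2f_n,\qquad v_n=L(e_{n+1}-e_n).$$

PROPOSITION 3.2. *The sequences $G_n$ and $H_n$ are nondecreasing, and $0\le H_n\le G_n$. For all $r\ge0$,*

$$\mathbb E[|B_r|]=\frac{a(u_r+u_{r+1})+2S_rv_r}{2(a+S)}.\tag{16}$$

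PROOF. By fact (a), $R_n(t)$ and $S_n(t)$ are rational functions of finitely many moments $W_j(t)$. These functions are regular at the point corresponding to $t=1$, since the Hankel determinants are positive.

Perturb the moment functional at that point in the direction of a linear functional $\Lambda$. The variation of $P_n$ has degree less than $n$, and its coefficient of $y^{n-1}$ is $-\delta(S_0+\dots+S_{n-1})$. Varying the squared norm of $P_n$, and the orthogonality relation between $P_n$ and $P_{n-1}$, we obtain

$$\delta R_n=R_n\Lambda(p_n^2-p_{n-1}^2),\qquad \delta S_n=a\,\Lambda(e_{n+1}-e_n).\tag{17}$$

By (6), the left derivative in $t$ at 1 corresponds to $\Lambda=\langle\cdot\rangle$. Since $R_n(t)$ and $S_n(t)$ are nondecreasing in $t$, the sequences $G_n$ and $H_n$ are nondecreasing. Also $H_0=0$ and $H_n\le\sqrt{G_nG_{n-1}}\le G_n$.

Next multiply (5) by $t$, differentiate twice, and divide by $W_2''(t)-2$. The left side becomes $\mathbb E_t[|B_r|]$. The first derivatives $W_j'(t)$ are bounded, so on the right only the terms linear in the $W_j''(t)$ survive as $t\uparrow1$. By (10), and (17) with $\Lambda=L$,

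$$\lim_{t\uparrow1}\mathbb E_t[|B_r|]=\frac{R(u_r+u_{r+1})+2aS_rv_r}{L(y^2)},$$

which is the right side of (16). The bipartite case is included, because there $p_n^2$ is even and $S_r(t)=0$.

It remains to prove uniform integrability. Take a map with two marked vertices in $B_r$, and open its root edge into a root face of degree 2. Consider a geodesic from the root vertex to the first marked vertex. Starting at its last vertex on the root face, slit its edges open one at a time, so that the marked vertex comes to lie on the root face. Then do the same for the second marked vertex.

Each slit adds one vertex and two sides to the root face, and preserves the degrees of the other faces. There are $j\le2r$ slits. The original marked map is recovered by choosing two boundary corners and $j$ successive gluings of adjacent boundary edges. Consequently,

$$(W_2''(t)-2)\,\mathbb E_t[|B_r|^2]\le C_r\sum_{j=0}^{2r}t^{-j}W_{2j+2}''(t),$$

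where $C_r$ depends only on $r$. By (10), $\mathbb E_t[|B_r|^2]$ stays bounded as $t\uparrow1$, and local convergence gives (16). □

3.3. *Positivity of the increments.* Taking differences in (16), we get, for $r\ge1$,

$$\mathbb E[N_r]=\frac{a(u_{r+1}-u_{r-1})+2S_r(v_r-v_{r-1})+2(S_r-S_{r-1})v_{r-1}}{2(a+S)}.\tag{18}$$

This involves second differences of $F_n$, which cannot be controlled by the size of $F_n$ alone. The next lemma removes the cancellations. It rests on the recursion for squared eigenfunctions that is familiar from the Toda hierarchy [23].

LEMMA 3.3. *For $n\ge0$,*

$$v_n-u_n=G_n+H_n+(\varepsilon_n+\eta_n)F_n+\sum_{j\le n}\eta_jf_j+\sum_{j<n}\varepsilon_jv_j,\tag{19}$$

$$u_{n+1}-v_n=G_n+H_{n+1}+(\varepsilon_n+\eta_{n+1})F_n+\sum_{j\le n}\eta_jf_j+\sum_{j\le n}\varepsilon_jv_j.\tag{20}$$

*All terms on the right are nonnegative, $F_n$ is nondecreasing, and $0=u_0\le v_0\le u_1\le v_1\le\cdots$.*

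PROOF. Multiplying (15) by $p_n$, and by $b_{n+1}p_{n+1}-b_np_{n-1}$, gives

$$(x+\varepsilon_n)p_n^2=e_{n+1}+e_n,\qquad (x+\varepsilon_n)(e_{n+1}-e_n)=b_{n+1}^2p_{n+1}^2-b_n^2p_{n-1}^2 .$$

Apply $L$, using (8), and take a difference in $n$ in the first relation. The results are

$$v_{n+1}+v_n-2u_{n+1}=G_{n+1}-G_n+\varepsilon_{n+1}F_{n+1}-\varepsilon_nF_n+2\eta_{n+1}f_{n+1},\tag{21}$$

$$u_{n+1}+u_n-2v_n=H_{n+1}-H_n+(\eta_{n+1}-\eta_n)F_n+\varepsilon_nv_n.\tag{22}$$

For $n=0$, (19) reads $1=1$. Adding (22) to (19) gives (20), and adding (21) to (20) gives (19) at $n+1$. The signs follow by the same induction, since $f_{n+1}=u_{n+1}/b_{n+1}^2$. □

**4. Expected volume growth.**

4.1. *The Christoffel kernel.* Let $K_n(\theta)=\sum_{j<n}p_j(2\cos\theta)^2$. Recall that

$$K_n(\theta_0)=\max_P\frac{P(\theta_0)^2}{\int_0^\pi P^2\varrho\,d\theta},\tag{23}$$

where $P$ ranges over nonzero cosine polynomials of degree less than $n$. We estimate $K_n$ by the classical method of localizing test polynomials (cf. [17, 18]).

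Write $K_n^\mu$ for the kernel of another weight $\mu$, and let $\mu_\alpha(\theta)=\sin^{2\alpha}\theta$. Put $\sigma_n(\theta)=\max(\sin\theta,1/n)$. The standard bound on Jacobi polynomials ([22], Theorem 7.32.2) gives

$$K_n^{\mu_\alpha}(\theta)\le C_\alpha\,n\,\sigma_n(\theta)^{-2\alpha}.\tag{24}$$

We shall use the cosine polynomial of degree $2m-2$

$$Q_m(\theta)=\Big(\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\Big)^4\le\min\Big(1,\frac{\pi^4}{m^4\theta^4}\Big).$$

LEMMA 4.1. *We have $K_n(\theta)\le Ch(n)\sigma_n(\theta)^{-2}$ on $[0,\pi]$, and $K_n(\theta)\ge cn^2h(n)$ on $[0,1/n]$.*

PROOF. For the lower bound, take $P=Q_{\lceil n/2\rceil}$ in (23). This is at least $1/2$ on $[0,1/n]$, and (12) with $s=n^{-2}$ gives $\int P^2\varrho\le Cn^{-3}\psi(n^{-2})$.

For the upper bound at $\theta_0$, let $\sigma=\sigma_n(\theta_0)$, $m=\lfloor1/\sigma\rfloor$ and $Q(\theta)=\sin(m\theta)/(m\sin\theta)$. Then $Q$ has degree less than $n$, $|Q(\theta_0)|\ge2/\pi$, and $Q^2\le C\sigma^2/(\sigma^2+\sin^2\theta)$. Apply (24) with $\alpha=2$ to $PQ$, and then (12) with $s=\sigma^2$. For every $P$ of degree less than $n$, this gives

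$$P(\theta_0)^2\le\frac{Cn}{\sigma^4}\int P^2Q^2\sin^4\theta\le\frac{Cn}{\sigma^2\psi(\sigma^2)}\int P^2\varrho .$$

Since $\psi(\sigma^2)\ge\psi(n^{-2})$, the claim follows. □

4.2. *Bounds on the coefficients.* Set

$$\pi_n=p_n(2),\qquad \delta_n=b_n(\pi_n-\pi_{n-1}),\qquad U_n=2+\varepsilon_n-b_n-b_{n+1}.$$

The sequence $U_n$ is nonnegative and nonincreasing. At $x=2$, (15) becomes

$$\delta_n=\sum_{j<n}U_j\pi_j.\tag{25}$$

By induction, $\pi_n$ is positive, and both $\pi_n$ and $\delta_n$ are nondecreasing.

LEMMA 4.2. *For $n\ge0$ we have $G_n\asymp h(n+1)$ and $\varepsilon_n+\eta_n\le C(n+1)^{-2}$. For $n\ge1$,*

$$F_n\le Cn^2h(n),\qquad v_{n-1}\le u_n\le f_n\le Cnh(n).$$

PROOF. Lemma 4.1 gives

$$\sum_{j<n}G_j=\langle K_n\rangle\asymp nh(n),\qquad \sum_{j<n}\pi_j^2=K_n(0)\asymp n^2h(n).$$

The function $K_n$ is an even trigonometric polynomial of degree less than $2n$. Bernstein's inequality, applied twice, therefore gives $|K_n(0)-K_n(\theta)|\le Cn^2h(n)\min(1,n^2\theta^2)$. Hence

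$$\sum_{j<n}F_j=\Big\langle\frac{K_n(0)-K_n(\theta)}{2-2\cos\theta}\Big\rangle\le Cn^3h(n).$$

The three sequences being summed are nonnegative and nondecreasing. With (11), this yields the bounds on $G_n$ and $F_n$, and also $\pi_n^2\asymp(n+1)h(n+1)$.

In particular $\pi_{2n+1}\le C\pi_{\lfloor n/2\rfloor}$. On the other hand, (25) gives

$$\pi_{2n+1}-\pi_n\ge(n+1)\delta_{n+1}\ge\tfrac12(n+1)^2U_n\pi_{\lfloor n/2\rfloor}.$$

Thus $\varepsilon_n+\eta_n\le2U_n\le C(n+1)^{-2}$.

Finally, $b_1\pi_1=2+\varepsilon_0$ and $\pi_1\le C$, so $b_n\ge c$ for $n\ge1$. It follows that $f_n\le Cu_n$, while monotonicity gives $nu_n\le\sum_{j=n+1}^{2n}f_j\le F_{2n}$. □

4.3. *Spheres and balls.* We can now prove the main result. Define

$$\Delta(r)=\mathbb E\big[\min\big((D-2)_+,\,r^2/\kappa\big)\big].$$

THEOREM 4.3. *For every critical weight sequence and every $r\ge1$,*

$$\mathbb E[N_r]\asymp h(r)\asymp r^3\frac{\Delta(1)}{\Delta(r)},\qquad \mathbb E[|B_r|]\asymp rh(r)\asymp r^4\frac{\Delta(1)}{\Delta(r)},$$

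*with absolute constants. In particular (2) holds, and each relation in (1) is equivalent to $\mathbb E[D]<\infty$.*

PROOF. By (11), $\sum_{j=1}^nh(j)/j\le h(n)$. So Lemma 4.2 bounds every term on the right of (19) and (20) by $Ch(n+1)$. All terms are nonnegative, and $G_n\ge ch(n+1)$. Therefore

$$v_n-u_n\asymp u_{n+1}-v_n\asymp h(n+1).\tag{26}$$

The last term in the numerator of (18) lies between $0$ and $2a\varepsilon_{r-1}v_{r-1}\le Cah(r)/r$. Moreover,

$$a+S_r\le a+S\le(1+\varepsilon_r)(a+S_r)\le C(a+S_r).$$

It follows that $\mathbb E[N_r]\asymp h(r)$. Summing, and using (11) and $h(1)\asymp1$, gives $\mathbb E[|B_r|]\asymp rh(r)$. Finally, (13) gives $\Phi(\kappa r^{-2})\asymp\kappa r^{-2}\Delta(r)$, whence $h(r)/h(1)\asymp r^3\Delta(1)/\Delta(r)$. □

**5. Exact asymptotics.** From now on, constants may depend on $\mathbf q$. This section is devoted to the following result.

THEOREM 5.1. *Suppose that $\Phi$ varies regularly at $0$ with index $\alpha-1$, where necessarily $1\le\alpha\le2$. Then*

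$$\mathbb E[N_r]\sim\frac{2\alpha c_\alpha\,r}{R\,\Phi(\kappa r^{-2})},\qquad \mathbb E[|B_r|]\sim\frac{c_\alpha\,r^2}{R\,\Phi(\kappa r^{-2})},\qquad c_\alpha=\frac{\Gamma(\alpha+3/2)}{\Gamma(\alpha+1)\Gamma(2\alpha+1/2)}.$$

*Moreover, (3) holds for every critical weight sequence.*

By Lemma 3.1, the hypothesis holds with $\alpha=2$ if $\mathbb E[D]<\infty$. It holds with $\alpha<2$ if the tail of $D$ varies regularly with index $1-\alpha$, and then $\Phi$ is given by (14). The growth exponent is $2\alpha$. We assume the hypothesis in the next two lemmas, so that $h$ varies regularly with index $2\alpha-1$.

5.1. *The kernel near the edge.* Let $\mathcal J_\nu$ be the Bessel function of order $\nu=\alpha-1/2$. Set $\chi(z)=z^{-\nu}\mathcal J_\nu(z)$, extended continuously to $z=0$, and

$$\Xi(z)=\int_0^1s^{2\alpha}\chi(sz)^2\,ds .$$

The Mehler–Heine formula ([22], Theorem 8.1.1) says that the $n$th orthonormal polynomial of $\mu_\alpha$, evaluated at $\theta=z/n$ and divided by $n^\alpha$, tends to $\chi(z)$ locally uniformly. Hence, locally uniformly in $z\ge0$,

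$$n^{-2\alpha-1}K_n^{\mu_\alpha}(z/n)\to\Xi(z).\tag{27}$$

The Weber–Schafheitlin integral ([24], Section 13.41) gives

$$I_\alpha:=\int_0^\infty\chi^2=\frac{\Gamma(\alpha-1/2)}{2\Gamma(\alpha)\Gamma(2\alpha-1/2)},\qquad\text{so that}\qquad\int_0^\infty\Xi=\frac{I_\alpha}{2\alpha}.$$

LEMMA 5.2. *For each $z\ge0$, $K_n(z/n)\sim\frac\pi2\,\Xi(z)\,n^2h(n)$.*

PROOF. Let $\varrho_n=\frac\pi2n^{2-2\alpha}\varrho/\psi(n^{-2})$. We must show that (27) also holds with $\varrho_n$ in place of $\mu_\alpha$.

By regular variation, $\varrho_n/\mu_\alpha\to1$ uniformly on $1/A\le n\theta\le A$, for each $A>1$. By (12) and $1\le\alpha\le2$, both weights are at most $Cn^{-2\alpha}(n\theta)^2(1+n^2\theta^2)$. By Lemma 4.1 and (24), both have $n$th kernel at most $Cn^{2\alpha+1}$.

Let $\mu,\mu'$ be these two weights, in either order. Fix $0<\epsilon<1/2$, and let $m=\lceil\epsilon n\rceil$ and $d\le n$. Let $P$ be extremal for $K_d^\mu(z/n)$, with $\int P^2\mu=1$. Then $P^2\le Cn^{2\alpha+1}$ everywhere. So the part of $\int P^2Q_m^2\mu'$ coming from $n\theta\notin[1/A,A]$ is at most

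$$C\int_{(0,\infty)\setminus[1/A,A]}\min\big(1,(\epsilon s)^{-8}\big)\,s^2(1+s^2)\,ds,$$

which tends to 0 as $A\to\infty$. The remaining part is at most $1+o(1)$. Using $PQ_m$ in (23), we conclude that

$$K_{d+2m}^{\mu'}(z/n)\ge(1-o(1))\,Q_m(z/n)^2K_d^\mu(z/n).$$

Take $\mu=\varrho_n$, $d=n$ for the upper bound, and $\mu=\mu_\alpha$, $d=n-2m$ for the lower bound. Letting $n\to\infty$ and then $\epsilon\downarrow0$ proves the claim. □

LEMMA 5.3. *Let $T_n=2G_n+H_n+H_{n+1}$. Then*

$$T_n\sim2I_\alpha h(n),\qquad n^2(\varepsilon_n+\eta_n)\to\alpha(\alpha-1).$$

PROOF. We use the monotone density theorem ([4], Theorem 1.7.2): if the partial sums $\Sigma_n$ of a monotone sequence vary regularly with index $\beta>0$, then its $n$th term is asymptotic to $\beta\Sigma_n/n$.

By (15), $T_j=\langle(2+x+\varepsilon_j)p_j^2\rangle$. Lemma 4.2 then gives

$$\sum_{j<n}T_j=\langle(2+2\cos\theta)K_n\rangle+O(h(n)).$$

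On $[\pi/2,\pi]$ we have $1+\cos\theta\le\sin^2\theta$, so this interval contributes $O(h(n))$ by Lemma 4.1. On $[0,\pi/2]$ put $\theta=z/n$. Lemma 4.1 bounds $K_n(z/n)$ there by $Cn^2h(n)\min(1,z^{-2})$. By Lemma 5.2 and dominated convergence, $\sum_{j<n}T_j\sim I_\alpha nh(n)/\alpha$. As $T_n$ is nondecreasing, the first assertion follows.

By Lemma 5.2 at $z=0$, the sum $\sum_{j<n}\pi_j^2$ varies regularly with index $2\alpha+1$. Hence $\pi_n$ varies regularly with index $\alpha$. Since $b_n\to1$, we have $\sum_{j\le n}\delta_j\sim\pi_n$, and thus $\delta_n\sim\alpha\pi_n/n$. For $\lambda>1$, (25) now gives

$$n^2\,\frac{\sum_{n\le j<\lambda n}U_j\pi_j}{\sum_{n\le j<\lambda n}\pi_j}\longrightarrow\alpha(\alpha+1)\frac{\lambda^{\alpha-1}-1}{\lambda^{\alpha+1}-1}.$$

The left side lies between $n^2U_{\lceil\lambda n\rceil}$ and $n^2U_n$. Letting $\lambda\downarrow1$ yields $n^2U_n\to\alpha(\alpha-1)$. To finish, note that $U_n\le\varepsilon_n+2(1-b_n)\le U_{n-1}$ and $\eta_n=2(1-b_n)+O(n^{-4})$. □

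5.2. *The constant.*

PROOF OF THEOREM 5.1. Adding (19) and (20) gives $u_{n+1}-u_n$, with leading terms $T_n$. Adding (19) at $n$ and (20) at $n-1$ gives $v_n-v_{n-1}$, with leading terms $G_{n-1}+G_n+2H_n\in[T_{n-1},T_n]$.

By monotonicity, $n^2(\varepsilon_n+\eta_{n+1})$ also tends to $\alpha(\alpha-1)$. By Lemma 4.2 and (26), both $f_j-u_j$ and $v_j-u_j$ are $O(h(j))$. Hence $u_{n+1}-u_n$ and $v_n-v_{n-1}$ are both equal to

$$2I_\alpha h(n)+2\alpha(\alpha-1)\Big(\frac1{n^2}\sum_{j=1}^nu_j+\sum_{j=1}^n\frac{u_j}{j^2}\Big)+o(h(n)).\tag{28}$$

Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $(u_{n+1}-u_n)/h(n)$, which are finite by (26). By Karamata's theorem, the limit points of $2\alpha u_n/(nh(n))$ lie in $[\ell_-,\ell_+]$. A second application, in (28), gives

$$\ell_+\le2I_\alpha+\vartheta\ell_+,\qquad \ell_-\ge2I_\alpha+\vartheta\ell_-,$$

where

$$\vartheta=(\alpha-1)\Big(\frac1{2\alpha+1}+\frac1{2\alpha-1}\Big)=1-\frac{4\alpha-1}{4\alpha^2-1}\in[0,1).$$

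Thus $\ell_-=\ell_+=2I_\alpha/(1-\vartheta)=2\alpha c_\alpha$. The last term of (18) is $O(h(r)/r)$, and $S_r\to S$. So $\mathbb E[N_r]\sim2\alpha c_\alpha h(r)$, and summation gives $\mathbb E[|B_r|]\sim c_\alpha rh(r)$.

Now let $\mathbf q$ be any critical sequence. If $\mathbb E[J]<\infty$, then $\Phi(s)\sim s\mathbb E[J]$, and (3) follows from $c_2=1/7$. Otherwise $h(r)=o(r^3)$, and (3) follows from Theorem 4.3. □

REMARK 5.4. For quadrangulations, $R=2$, $\kappa=1/2$ and $\mathbb E[J]=4/3$, so (3) returns the known value $3/28$. For triangulations, $R=\sqrt3$, $\kappa=1/(1+\sqrt3)$ and $\mathbb E[J]=1/(2-2\kappa)$, which gives $2/7$.

**6. Volume growth in a sample map.** We finally show that the expected volume is not produced by rare maps.

THEOREM 6.1. *For every critical weight sequence there is a constant $C$ such that, for all $r\ge1$ and $0<\lambda\le1$,*

$$\mathbb P\big(|B_r|\le\lambda\,\mathbb E[|B_r|]\big)\le C\lambda^{1/4}.$$

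*Consequently (4) holds almost surely.*

We use a spine decomposition, as in [10, 21], to find a number of order $r^2$ of independent mobiles near the root.

6.1. *The branches.* A *branch* is a random rooted mobile, or a random half-mobile if $\mathbf q$ is not bipartite, with law proportional to its weight at parameter $t$. Define the *height* of a flag to be its label, and that of a white vertex to be its label minus $1/2$. Taking the mirror image and reversing the sign of all heights preserves mobiles and their weights.

By this symmetry, the probability that some height in a branch differs from that of its root by more than $r$ is at most $2(1-R_r(t)/R(t))$ or $2(1-S_r(t)/S(t))$, according to the type. By Lemma 4.2,

$$\limsup_{t\uparrow1}\ \mathrm{Prob}(\text{some height differs from the root's by more than }r)\le Cr^{-2}.\tag{29}$$

Let $Y$ be the number of white vertices of a branch other than its root. As $t\uparrow1$, the expectation of $s^Y$ tends to $R(s)/(sR)$ or to $S(s)/S$.

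LEMMA 6.2. *Let $\xi=1-\sqrt{R(s)/R}$. For $s<1$ close enough to $1$, these limits are at most $1-c\xi$, and $\xi\psi(\xi)\ge c(1-s)$.*

PROOF. By Lemma 2.1, $1-s=o(\xi)$, and $S-S(s)\sim2a\xi$ in the nonbipartite case. This gives the first claim.

The $k$th term of $m_+(s)$ is a homogeneous polynomial of degree $k-2$ in $\sqrt{R(s)}$ and $S(s)$, with nonnegative coefficients. At $s=1$ it equals $\mathbb P(D'=k)$. So (13) gives

$$1-m_+(s)\le1-\mathbb E[(1-C\xi)^{D'-2}]\le C'\psi(\xi).$$

Adding the two cases of (9) shows that $R'(s)\ge c/\psi(\xi)$. By convexity, $2R\xi\ge R-R(s)\ge(1-s)R'(s)$, which proves the second claim. □

6.2. *The spine.* We need two standard estimates.

The first concerns distances. The map is recovered from its mobile by joining each white corner labeled $\ell$ to the next white corner labeled $\ell-1$, and each flag corner labeled $\ell$ to the next white corner labeled $\ell$. The marked vertex is used when there is no such corner [7, 19]. If all labels along a contour interval lie in $[-A,A]$, then the chains of successors issued from this interval reach a common vertex within $2A+2$ steps. If the interval begins or ends at a corner corresponding to the root edge, all its white vertices therefore lie in $B_{4A+5}$.

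The second concerns an exchangeable sequence of $p$ steps in $\{-1,0,1\}$, with fixed sum 0 or 1. Its partial sums $Z_j$ satisfy

$$\mathbb E\Big[\max_{j\le m}Z_j^2\Big]\le Cm,\qquad 1\le m\le p.\tag{30}$$

Indeed, $\bar Z_j=Z_j-jZ_p/p$ has variance at most $j$, and $\bar Z_j/(p-j)$ is a martingale. Doob's inequality gives (30) for $m\le p/2$, and time reversal gives the rest.

PROOF OF THEOREM 6.1. Under $\mathbb P_t$, mark two distinct vertices uniformly. The first determines a mobile, rooted at a white corner or a flag. The second is a white vertex of this mobile. The law of the marked mobile is proportional to its weight, with a factor 2 for a white root.

Call *spine* the path $z_0,\varphi_1,z_1,\varphi_2,\ldots$ from the root to the marked white vertex. Here $\varphi_i$ is black, with path length $k_i\ge2$. The *skeleton* consists of the spine and all neighbors of the $\varphi_i$. Given the skeleton, the rest of the mobile consists of independent branches. There is one at each neighbor off the spine, and one on each side of the spine at every white $z_i$ but the last. There is also one at the last vertex, and one at $z_0$ if it is a flag. Note that if $k_i=2$, then $z_{i-1}$ and $z_i$ are flags with the same label.

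Fix integers $n,r\ge1$, and let $\tau$ be the first index with $\sum_{i\le\tau}(k_i-2)\ge3n$. If $\tau$ does not exist, the skeleton has at most $Cn$ white vertices and carries at most $Cn$ branches. Branch sizes are tight as $t\uparrow1$, whereas $|\mathcal M|\to\infty$. Hence $\tau$ exists with probability tending to 1.

On that event, follow the contour from the root along each side of the spine as far as $\varphi_\tau$. Continue through $n$ steps of the path of $\varphi_\tau$, stopping earlier if $z_\tau$ is reached. Call *explored* the branches traversed by these two contour intervals. There are at most $Cn$ of them.

Condition on the $k_i$ and on the types of the $z_i$. The step sequences of the $\varphi_i$ are then independent. After removal of the step of $z_{i-1}$, the $k_i-1$ remaining steps, one of which is marked as $z_i$, are exchangeable and have fixed sum 0 or 1.

*The explored branches are near the root.* The height increments from $z_{i-1}$ to $z_i$ are independent, and symmetric by reflection. By (30), their variances are at most $C(k_i-2)$. Apply Kolmogorov's inequality to these increments for $i<\tau$. Apply (30) to the paths of the $\varphi_i$ with $i<\tau$ and $k_i\ge3$, and to the first and last $n$ steps at $\varphi_\tau$. Apply (29) to the explored branches. Outside an event of limiting probability at most $Cn/r^2$, all labels on the two intervals are then within a fixed multiple of $r$ of the root label. So the white vertices of the explored branches lie in $B_{C_1r}$, for a fixed integer $C_1$.

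*There are many explored branches.* If $d$ of the vertices $z_{i-1},z_i$ are white, the other $k_i-2$ steps of $\varphi_i$ sum to $d$. At least $(k_i-2-d)/2$ of them are therefore not up-steps, and each of these carries a branch. Counting also the branches at white spine vertices, we find at least $\frac12\sum_{i<\tau}(k_i-2)$ explored branches.

If this bound is less than $n/2$, then $k_\tau-2>2n$, so one of the intervals covers $n$ steps of $\varphi_\tau$. At least $n/4$ of these steps carry branches, unless their sum exceeds $n/2$. By (30), applied to both sides, there are thus at least $n/4$ explored branches outside an event of probability $C/n$.

*Conclusion.* Let $X=\lambda rh(r)$, and suppose that $X$ exceeds a large constant $X_0$. Take $s=1-1/X$, and let $\xi$ be as in Lemma 6.2. Apply Markov's inequality to $s^{\sum Y}$, given the skeleton, where the sum is over explored branches. Letting $t\uparrow1$, we get

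$$\mathbb P(|B_{C_1r}|\le X)\le\frac{Cn}{r^2}+\frac Cn+4e^{-cn\xi}.\tag{31}$$

Lemma 6.2 gives $\xi\psi(\xi)\ge c\lambda^{-1}r^{-2}\psi(r^{-2})$, and concavity gives $\psi(\xi)\le\max(1,\xi r^2)\psi(r^{-2})$. Hence $\xi\ge c\lambda^{-1/2}r^{-2}$. Also $1\le X\le C\lambda r^4$, so that $r^{-1}\le C\lambda^{1/4}$. With $n=\lceil\lambda^{1/4}r^2\rceil$, the right side of (31) is therefore at most $C\lambda^{1/4}$.

The case $1\le X\le X_0$ follows by increasing $\lambda$ by a bounded factor, and the event is empty for $X<1$. By Theorem 4.3 and (11), changing the radius by a bounded factor changes the expected volume by a bounded factor. This proves the first assertion.

For (4), take $r=2^j$. Use the first assertion with $\lambda=j^{-9/2}$, and Markov's inequality at the level $j^{3/2}\mathbb E[|B_r|]$. The Borel–Cantelli lemma and the monotonicity of $|B_r|$ complete the proof. □

COROLLARY 6.3. *We have $\log|B_r|/\log r\to4$ almost surely if and only if $\mathbb E[D^p]<\infty$ for all $0<p<1$.*

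PROOF. By (2) and (4), the convergence is equivalent to $\mathbb E[\min(D,z)]=z^{o(1)}$ as $z\to\infty$. It remains to use $z\,\mathbb P(D\ge z)\le\mathbb E[\min(D,z)]\le z^{1-p}\,\mathbb E[D^p]$. □

## REFERENCES

[1] AMBJØRN, J. and WATABIKI, Y. (1995). Scaling in quantum gravity. *Nuclear Phys. B* **445**.

[2] ANGEL, O. (2003). Growth and percolation on the uniform infinite planar triangulation. *Geom. Funct. Anal.* **13** 935–974.

[3] ANGEL, O. and SCHRAMM, O. (2003). Uniform infinite planar triangulations. *Comm. Math. Phys.* **241** 191–213.

[4] BINGHAM, N. H., GOLDIE, C. M. and TEUGELS, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[5] BJÖRNBERG, J. E. and STEFÁNSSON, S. Ö. (2014). Recurrence of bipartite planar maps. *Electron. J. Probab.* **19**.

[6] BOUTTIER, J., DI FRANCESCO, P. and GUITTER, E. (2003). Geodesic distance in planar graphs. *Nuclear Phys. B* **663** 535–567.

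[7] BOUTTIER, J., DI FRANCESCO, P. and GUITTER, E. (2004). Planar maps as labeled mobiles. *Electron. J. Combin.* **11** R69.

[8] BOUTTIER, J. and GUITTER, E. (2012). Planar maps and continued fractions. *Comm. Math. Phys.* **309** 623–662. arXiv:1007.0419.

[9] BUDD, T. (2016). The peeling process of infinite Boltzmann planar maps. *Electron. J. Combin.* **23**. arXiv:1506.01590.

[10] CHASSAING, P. and DURHUUS, B. (2006). Local limit of labeled trees and expected volume growth in a random quadrangulation. *Ann. Probab.* **34** 879–917.

[11] CURIEN, N. and MARZOUK, C. (2019). Markovian explorations of random planar maps are roundish. arXiv:1902.10624.

[12] CURIEN, N., MIERMONT, G. and RIERA, A. (2025). The scaling limit of planar maps with large faces. arXiv:2501.18566.

[13] LE GALL, J.-F. and MÉNARD, L. (2010). Scaling limits for the uniform infinite quadrangulation. *Illinois J. Math.* **54**. arXiv:1005.1738.

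[14] LE GALL, J.-F. and MIERMONT, G. (2011). Scaling limits of random planar maps with large faces. *Ann. Probab.* **39** 1–69.

[15] MARCKERT, J.-F. and MIERMONT, G. (2007). Invariance principles for random bipartite planar maps. *Ann. Probab.* **35** 1642–1705.

[16] MARZOUK, C. (2018). Scaling limits of random bipartite planar maps with a prescribed degree sequence. *Random Structures Algorithms* **53**. arXiv:1612.08618.

[17] MASTROIANNI, G. and TOTIK, V. (2000). Weighted polynomial inequalities with doubling and $A_\infty$ weights. *Constr. Approx.* **16** 37–71.

[18] MÁTÉ, A., NEVAI, P. and TOTIK, V. (1991). Szegő's extremum problem on the unit circle. *Ann. of Math.* **134** 433–453.

[19] MIERMONT, G. (2006). An invariance principle for random planar maps. In *Fourth Colloquium on Mathematics and Computer Science*. DMTCS Proc. **AG**.

[20] MIERMONT, G. and WEILL, M. (2008). Radius and profile of random planar maps with faces of arbitrary degrees. *Electron. J. Probab.* **13**. arXiv:0706.3334.

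[21] STEPHENSON, R. (2018). Local convergence of large critical multi-type Galton–Watson trees and applications to random maps. *J. Theoret. Probab.* **31** 159–205. arXiv:1412.6911.

[22] SZEGŐ, G. (1975). *Orthogonal Polynomials*, 4th ed. Amer. Math. Soc., Providence, RI.

[23] TESCHL, G. (2000). *Jacobi Operators and Completely Integrable Nonlinear Lattices*. Amer. Math. Soc., Providence, RI.

[24] WATSON, G. N. (1944). *A Treatise on the Theory of Bessel Functions*, 2nd ed. Cambridge Univ. Press.
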